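\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\range}{\mathcal{R}}
\newcommand{\covs}{\mathcal{S}}

\begin{document}

\title{Optimal Private Halfspace Counting via Singular Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \emph{range counting}, each of $n$ points carries an integer weight,
and we must report the total weight of every set in a given family of
ranges. Muthukrishnan and Nikolov proved that, under
$(\eps,\delta)$-differential privacy, the optimal average squared error
for halfspaces in $\R^d$ is $\Theta(n^{1-1/d})$. Their upper bound holds
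for every range space with shatter function $O(s^d)$.

We give a short, self-contained proof of both bounds by estimating
singular values of the incidence matrix. For the lower bound, we apply
Plancherel's identity to thin slabs of the integer grid. For the upper
bound, a majority vote shows that the $j$-th normalized singular value
is $O(j^{-1/2-1/(2d)})$, and it follows that one Gaussian perturbation
of the weights is enough. The proof uses no discrepancy theorem, packing
lemma, chaining, composition theorem or partial coloring.
\end{abstract}

\section{Introduction}

Let $P$ be a public set of $n$ points, and let $\range\subseteq 2^P$ be
a public family of $m$ \emph{ranges}. Each point $p$ has a private
integer weight $x_p$. The \emph{range counting} problem asks for all the
sums $x(R)=\sum_{p\in R}x_p$, that is, for $Ax$, where
$A\in\{0,1\}^{\range\times P}$ is the incidence matrix. An answer $y$
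has \emph{average squared error} $\frac1m\|y-Ax\|_2^2$ and
\emph{worst-case squared error} $\|y-Ax\|_\infty^2$. In \emph{halfspace
counting}, $P\subset\R^d$, and $\range$ consists of all the distinct
subsets cut out of $P$ by halfspaces.

Muthukrishnan and Nikolov~\cite{MN} determined the error that
differential privacy forces on halfspace counting. We reprove both
halves of their theorem.

\medskip\noindent$\bullet$ \emph{(Upper bound)}
If $\range$ has shatter function $O(s^d)$ with $d>1$, then a polynomial
time $(\eps,\delta)$-differentially private mechanism has expected
squared error $O(n^{1-1/d})$ on every range. With probability $1-\beta$,
its worst-case squared error is $O(n^{1-1/d}\log(n/\beta))$
(Theorems~\ref{thm:privacy} and~\ref{thm:utility}).

The proof in~\cite{MN} starts from Haussler's packing lemma and
decomposes the ranges along a chain of nets. It treats coarse and fine
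levels with two different mechanisms, combines them by composition
theorems, obtains privacy for half of the points, and recurses on the
rest. We only need to know that $A$ is close to matrices of low rank.
For this, we group the ranges by their trace on $s$ random points and
take a majority vote in each group. The result has rank $O(s^d)$ and is
wrong in an $O(1/s)$ fraction of the entries. This bounds the singular
values of $A$, and the minimax theorem turns that bound into a
covariance matrix for the noise. \hfill$\blacksquare$

\medskip\noindent$\bullet$ \emph{(Lower bound)}
For every large $n$, there are $n$ points in $\R^d$ on which every
$(\eps,\delta)$-differentially private mechanism for halfspace counting
has average squared error $\Omega(n^{1-1/d})$ (Theorem~\ref{thm:lb}).

The proof in~\cite{MN} imports the discrepancy lower bound of Chazelle,
Matou\v{s}ek and Sharir~\cite{CMS}, transfers it to a hereditary
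discrepancy for partial colorings, and then runs a reconstruction
attack. We keep the attack. The other two steps are replaced by a direct
bound on the least singular value of the columns of $A$ that belong to
a grid. \hfill$\blacksquare$

\medskip
Section~\ref{sect:prior} says where the ingredients come from, and
Section~\ref{sect:defn} fixes definitions and lists the textbook facts
we assume. The two bounds are proved in Sections~\ref{sect:lb}
and~\ref{sect:ub}. Section~\ref{sect:ext} records some by-products.

\section{Prior Work}
\label{sect:prior}

As far as we know, the argument of~\cite{MN}, built on Haussler's
lemma~\cite{Haussler} and Matou\v{s}ek's decomposition~\cite{Mat95}, is
still the standard proof of the upper bound. Nikolov, Tang and
Ullman~\cite{NTU} quote it in the language of factorization norms, as
$\gamma_2(A)=O(\min\{m,n\}^{1/2-1/(2d)})$. The individual tools we use
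are known. Our contribution is the shorter route through them.

\vspace{3pt}\noindent\textbf{Private linear queries}.
Reconstruction attacks are due to Dinur and Nissim~\cite{DN}, and
attacks based on a least singular value appear in~\cite{DY,KRSU}.
Lemma~\ref{lm:recon} is a version of the standard fact that privacy
prevents reconstruction; see De~\cite{De}. Our algorithm is a
factorization mechanism~\cite{LHRMM,NTZ,ENU}. The minimax step in its
analysis is a form of the duality between the $\gamma_2$ norm and
weighted trace norms, given by Lee, Shraibman and \v{S}palek~\cite{LSS}
and applied to discrepancy in~\cite{MNT}.

\vspace{3pt}\noindent\textbf{Learning theory}.
Lemmas~\ref{lm:edges} and~\ref{lm:vote} are the one-inclusion argument
of Haussler, Littlestone and Warmuth~\cite{HLW}, in the weighted form
found in~\cite{HKS,Haussler}. This argument is also the first part of
the usual proof of the packing lemma~\cite[Section~5.3]{MatBook}. We
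observe that it already controls the singular values, so the remainder
of that proof and the decomposition built on it can both be dropped.

\vspace{3pt}\noindent\textbf{Discrepancy theory}.
The sharp discrepancy lower bound for halfspaces is
Alexander's~\cite{Alexander}, with an elementary proof in~\cite{CMS}.
Chazelle~\cite{Chazelle} used such estimates to bound eigenvalues for
halfplanes. The idea of adding auxiliary points to discretize a measure
on halfspaces comes from this line of work. Fourier lower bounds for
discrepancy go back to Roth and Beck; see~\cite[Chapter~7]{MatBook}.
The closest relative of our Lemma~\ref{lm:grid} is Kolountzakis's
Fourier argument for line segments on a checkerboard~\cite{Kol}.

\section{Preliminaries}
\label{sect:defn}

We write $e_p$ for a standard basis vector, $\|\cdot\|_F$ for the
Frobenius norm, and $\preceq$ for the positive semidefinite order.
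A vector indexed by a subset of $P$ is extended by zeros when
necessary.

\subsection{Range Counting}

The \emph{trace} of a range $R$ on $X\subseteq P$ is $R\cap X$. The
\emph{shatter function} $\pi_\range(s)$ is the largest number of
distinct traces on a set of at most $s$ points. A set is
\emph{shattered} if all its subsets are traces. We use the same terms
for subsets of $\{0,1\}^s$, viewed as set systems on the coordinates.

\begin{fact}[\cite{MatBook}]
\label{fact:count}
For fixed $d$, halfspaces in $\R^d$ have shatter function $O(s^d)$.
\end{fact}

\subsection{Differential Privacy}

\begin{definition}
A randomized map $M$ on $\mathbb{Z}^P$ or $\{0,1\}^P$ is
\emph{$(\eps,\delta)$-differentially private} if
$\Pr[M(x)\in S]\le e^\eps\Pr[M(x')\in S]+\delta$ whenever
$\|x-x'\|_1\le1$ and $S$ is measurable.
\end{definition}

Applying a fixed function to the output preserves this property. We
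need two more standard facts about privacy, and we include their proofs.
For $\eps>0$ and $0<\delta<1$, put
\[
  \kappa=\frac{\eps+2\ln(1/\delta)}{\eps^2}.
\]

\begin{lemma}
\label{lm:gauss}
Let $\Sigma$ be positive definite, let
$\sigma^2\ge\kappa\max_p(\Sigma^{-1})_{pp}$, and let
$g\sim\mathcal{N}(0,\sigma^2\Sigma)$. Then $x\mapsto x+g$ is
$(\eps,\delta)$-differentially private.
\end{lemma}
\begin{proof}
Let $x'=x\pm e_p$ and $\rho^2=(\Sigma^{-1})_{pp}/\sigma^2\le1/\kappa\le\eps$.
The logarithm of the ratio of the output densities for $x$ and $x'$,
evaluated at $x+g$, has law $\mathcal{N}(\rho^2/2,\rho^2)$. The value
$\eps$ lies $a=\eps/\rho-\rho/2>0$ standard deviations above the mean,
and $a^2\ge\eps^2\kappa-\eps=2\ln(1/\delta)$. So the ratio is at most
$e^\eps$ outside an event of probability at most $e^{-a^2/2}\le\delta$.
\end{proof}

\begin{lemma}
\label{lm:recon}
Let $Y:\{0,1\}^N\to\{0,1\}^N$ be $(\eps,\delta)$-differentially private,
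and let $r\ge0$. If $\Pr[\|Y(x)-x\|_1\le r]\ge q$ for every $x$, then
$r+1\ge\frac{q-\delta}{1+e^\eps}N$.
\end{lemma}
\begin{proof}
Choose $x$ and a coordinate $i$ independently and uniformly, and flip
$x_i$ to obtain $x'$. Then $i$ is also independent of $x'$. Applying
privacy for each fixed $(x,i)$ and averaging, we get
\begin{align*}
q-\frac rN
&\le\Pr\bigl[\|Y(x)-x\|_1\le r,\ Y(x)_i=x_i\bigr]\\
&\le e^\eps\Pr\bigl[\|Y(x')-x'\|_1\le r+1,\ Y(x')_i\ne x'_i\bigr]+\delta
\le e^\eps\,\frac{r+1}{N}+\delta.\qedhere
\end{align*}
\end{proof}

\subsection{Linear Algebra and Convexity}

Besides the identities of Parseval and Plancherel, we use the following.

\begin{fact}[Eckart--Young]
\label{fact:ey}
Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $B^TB$. If
$B'$ has rank at most $r$, then $\sum_{i>r}\lambda_i\le\|B-B'\|_F^2$.
\end{fact}

\begin{fact}[Minimax theorem]
\label{fact:minimax}
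Let $F(a,b)$ be continuous on a product of two nonempty compact convex
sets in Euclidean spaces, convex in $a$ and concave in $b$. Then
$\min_a\max_bF=\max_b\min_aF$.
\end{fact}

\section{Lower Bound for Privacy from Plancherel's Identity}
\label{sect:lb}

In this section $d\ge2$ is an integer, and implied constants depend
only on $d$.

\begin{theorem}
\label{thm:lb}
Let $\eps\ge0$ and $0\le\delta<q\le1$. For every sufficiently large $n$
there is an $n$-point set $P\subset\R^d$ with the following property.
If an $(\eps,\delta)$-differentially private mechanism for halfspace
counting on $P$ has average squared error at most $\tau$ with
probability at least $q$ on each $x\in\{0,1\}^P$, then
\[
  \tau=\Omega\Bigl(\frac{q-\delta}{1+e^\eps}\;n^{1-1/d}\Bigr).
\]
\end{theorem}

The condition $q>\delta$ is necessary, because a private mechanism may
publish $x$ with probability $\delta$. Markov's inequality with
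$q=(1+\delta)/2$ gives a bound of the same order in $n$ for the expected
error.

We place the private bits on the grid $G=\{k+1,\dots,2k\}^d$, which has
$N=k^d$ points. Let $H_{u,t}=\{y:\langle u,y\rangle\le t\}$, where $u$ is
uniform in $[1,2]^d$ and $t$ is independent and uniform in $J=[k,5dk]$.
For $z\in\R^G$, write $z(H)=\sum_{p\in G\cap H}z_p$.

\begin{lemma}
\label{lm:grid}
Every $z\in\R^G$ satisfies $\E\,z(H_{u,t})^2=\Omega(\|z\|_2^2/k)$.
\end{lemma}
\begin{proof}
Consider the weight of a thin slab,
\[
  f_u(t)=z(H_{u,t})-z(H_{u,t-1/4})
        =\sum_{p\in G}z_p\,\mathbf{1}_{[0,1/4)}(t-\langle u,p\rangle).
\]
Since $k+1\le\langle u,p\rangle\le4dk$, both $t$ and $t-1/4$ lie in $J$
whenever $f_u(t)\ne0$. Hence
$\int_\R f_u^2\le4\int_Jz(H_{u,t})^2\,dt$.

Let $Z(\xi)=\sum_pz_pe^{-2\pi\mathrm{i}\langle\xi,p\rangle}$. For
$1\le\omega\le2$, the Fourier transform of $f_u$ satisfies
\[
  |\widehat{f_u}(\omega)|
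  =\frac{\sin(\pi\omega/4)}{\pi\omega}\,|Z(\omega u)|
  \ge\frac{|Z(\omega u)|}{2\pi}.
\]
Because $G\subset\mathbb{Z}^d$, the integral of $|Z|^2$ over any
axis-parallel unit cube is $\|z\|_2^2$. The point $\omega u$ is uniform
in $[\omega,2\omega]^d$, which contains such a cube and has volume at
most $2^d$. So $\E_u|Z(\omega u)|^2\ge2^{-d}\|z\|_2^2$, and Plancherel's
identity gives
\[
  4|J|\cdot\E\,z(H_{u,t})^2
  \ge\E_u\int_\R f_u^2
  \ge\int_1^2\E_u|\widehat{f_u}(\omega)|^2\,d\omega
  \ge\frac{\|z\|_2^2}{4\pi^2\,2^d}.\qedhere
\]
\end{proof}

The average squared error counts each distinct range once. To compare
that average with $H_{u,t}$, we put a finely marked ruler on each
coordinate axis. Given $n\ge6d^2$, let $k=\lfloor(n/(6d^2))^{1/d}\rfloor$
and $h=k/N$, so that $N=\Theta(n)$. Let $P$ consist of $G$, the ruler
points $jh\,e_i$ for $1\le i\le d$ and $1\le j\le5dN$, and enough
arbitrary further points to make $|P|=n$.

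\begin{lemma}
\label{lm:least}
There is $c=c(d)>0$ such that the halfspace incidence matrix of $P$
satisfies $\frac1m\|Az\|_2^2\ge\frac ck\|z\|_2^2$ for all $z\in\R^G$.
\end{lemma}
\begin{proof}
Fix $t\in J$. The halfspace $H_{u,t}$ contains exactly
$\lfloor t/(hu_i)\rfloor$ points of the $i$-th ruler. So if $u$ and $u'$
give the same range, then $|t/u_i-t/u_i'|<h$, and therefore
$|u_i-u_i'|<4h/t\le4/N$, for every $i$. Thus each range equals
$P\cap H_{u,t}$ with probability at most $(4/N)^d$. This is $O(1/m)$,
since $m=O(n^d)$ by Fact~\ref{fact:count}. It follows that
$\E\,z(H_{u,t})^2=O(\frac1m\|Az\|_2^2)$, and Lemma~\ref{lm:grid}
finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Run the mechanism $M$ on $x\in\{0,1\}^G$. Let $Y(x)$ be the
lexicographically first $y\in\{0,1\}^G$ that minimizes $\|Ay-M(x)\|_2$.
Then $Y$ is $(\eps,\delta)$-differentially private, and
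$\|A(Y(x)-x)\|_2\le2\|M(x)-Ax\|_2$. By Lemma~\ref{lm:least}, with
probability at least $q$,
\[
  \|Y(x)-x\|_1=\|Y(x)-x\|_2^2\le4k\tau/c.
\]
Lemma~\ref{lm:recon} gives $4k\tau/c+1\ge\frac{q-\delta}{1+e^\eps}N$.
Since $N/k=\Theta(n^{1-1/d})$, the theorem follows for large $n$.
\end{proof}

\section{Gaussian Noise for Bounded Shatter Function Systems}
\label{sect:ub}

Assume that $\pi_\range(s)\le Cs^d$ for all $s\ge1$, where $C\ge1$ and
$d>1$ are real. Implied constants now depend only on $C$ and $d$.
A shattered set of size $s\ge1$ satisfies $2^s\le Cs^d$, so all
shattered sets have size at most some integer $D=D(C,d)\ge1$.

We begin with an inequality on the cube. For
$w:\{0,1\}^s\to[0,\infty)$, let $|w|=\sum_aw(a)$ and
$T(w)=\sum_{\{a,b\}}\min\{w(a),w(b)\}$. The second sum is over the
edges of the cube, the pairs that differ in exactly one coordinate.

\begin{lemma}[\cite{HLW,Haussler}]
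\label{lm:edges}
Let $\ell\ge0$ be an integer. If the support of $w$ shatters no set of
more than $\ell$ coordinates, then $T(w)\le\ell|w|$.
\end{lemma}
\begin{proof}
We use induction on $s$. If $s=0$ or $\ell=0$, the support has at most
one element and $T(w)=0$. Otherwise, for $a\in\{0,1\}^{s-1}$, let
$w^+(a)$ and $w^-(a)$ be the larger and the smaller of $w(a0)$ and
$w(a1)$. The hypothesis holds for $w^+$ with $\ell$. It holds for $w^-$
with $\ell-1$, because a set shattered by the support of $w^-$, together
with the last coordinate, is shattered by the support of $w$. For
adjacent $a,b\in\{0,1\}^{s-1}$,
\[
  \min\{w(a0),w(b0)\}+\min\{w(a1),w(b1)\}
  \le\min\{w^+(a),w^+(b)\}+\min\{w^-(a),w^-(b)\}.
\]
Indeed, the smaller term on the left equals the second term on the
right, and the other is at most the first. The edges in direction $s$
contribute $|w^-|$ to $T(w)$. Therefore
\[
  T(w)\le T(w^+)+T(w^-)+|w^-|
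      \le\ell|w^+|+(\ell-1)|w^-|+|w^-|=\ell|w|.\qedhere
\]
\end{proof}

In the next two lemmas, $\mu$ and $\nu$ are arbitrary probability
distributions on $\range$ and on $P$.

\begin{lemma}
\label{lm:vote}
For each integer $s\ge1$ there is a matrix
$A'\in\{0,1\}^{\range\times P}$ with at most $Cs^d$ distinct rows such
that $\sum_{R,p}\mu_R\nu_p(A_{Rp}-A'_{Rp})^2\le D/(s+1)$.
\end{lemma}
\begin{proof}
Draw $p_1,\dots,p_{s+1}$ independently from $\nu$. Group the rows of $A$
by their entries at $p_1,\dots,p_s$. To form $A'$, replace all rows of a
group by their coordinatewise $\mu$-weighted majority, with ties going
to $0$.

For fixed $p_1,\dots,p_{s+1}$, let $w$ be the law of
$(A_{Rp_1},\dots,A_{Rp_{s+1}})$ when $R\sim\mu$. Coordinates shattered by
its support correspond to distinct points shattered by $\range$, so
$T(w)\le D$. The rows in which $A'$ is wrong at $p_{s+1}$ have
$\mu$-measure $\sum_a\min\{w(a0),w(a1)\}$, which is the contribution of
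direction $s+1$ to $T(w)$. By symmetry, all $s+1$ directions have the
same expected contribution. So the error of $A'$ has expectation at most
$D/(s+1)$, and some choice of $p_1,\dots,p_s$ does at least this well.
\end{proof}

\begin{lemma}
\label{lm:decay}
Let $B_{Rp}=\sqrt{\mu_R\nu_p}\,A_{Rp}$. The eigenvalues
$\lambda_1\ge\dots\ge\lambda_n$ of $B^TB$ satisfy
$\lambda_j\le Kj^{-1-1/d}$, where $K=2D(2C)^{1/d}$.
\end{lemma}
\begin{proof}
Let $s=\lfloor(j/(2C))^{1/d}\rfloor$. There is a matrix $B'$ of rank at
most $j/2$ with $\|B-B'\|_F^2\le D/(s+1)$. For $s\ge1$, take
$B'_{Rp}=\sqrt{\mu_R\nu_p}\,A'_{Rp}$ from Lemma~\ref{lm:vote}. For $s=0$,
take $B'=0$ and use $\|B\|_F^2\le1$. By Fact~\ref{fact:ey},
\[
  \frac j2\,\lambda_j\le\sum_{i>j/2}\lambda_i\le\frac{D}{s+1}
  \le D\Bigl(\frac{2C}{j}\Bigr)^{1/d}.\qedhere
\]
\end{proof}

We now choose the covariance of the noise. Let $\covs$ be the compact
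convex set of symmetric matrices with
$\frac1{2n}I\preceq\Sigma\preceq nI$, and let
\[
  \Phi(\Sigma)=\max_{R\in\range}(A\Sigma A^T)_{RR}
              +\max_{p\in P}(\Sigma^{-1})_{pp}.
\]
The first term governs the error, and the second governs privacy.

\begin{lemma}
\label{lm:cov}
$\min_{\Sigma\in\covs}\Phi(\Sigma)=O(n^{1/2-1/(2d)})$.
\end{lemma}
\begin{proof}
The value $\Phi(\Sigma)$ is the maximum, over distributions $\mu$ and
$\nu$, of
\[
  F(\Sigma;\mu,\nu)=\sum_R\mu_R(A\Sigma A^T)_{RR}
                   +\sum_p\nu_p(\Sigma^{-1})_{pp}.
\]
This is linear in $(\mu,\nu)$. It is convex in $\Sigma$, because
$(\Sigma^{-1})_{pp}=\max_y(2y_p-y^T\Sigma y)$. By
Fact~\ref{fact:minimax}, it suffices to find a good $\Sigma$ for each
fixed pair $(\mu,\nu)$.

Let $\bar\nu_p=\frac12(\nu_p+\frac1n)$, $V=\diag(\sqrt{\bar\nu_p})$ and
$B=\diag(\sqrt{\mu_R})AV$. Let $v_1,\dots,v_n$ be orthonormal
eigenvectors of $B^TB$, with eigenvalues
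$\lambda_1\ge\dots\ge\lambda_n$. Put $\theta=\frac12+\frac1{2d}<1$ and
\[
  W=\sum_{j=1}^nj^{\theta}v_jv_j^T,\qquad\Sigma=VWV.
\]
Since $I\preceq W\preceq nI$ and $\frac1{2n}I\preceq V^2\preceq I$, we
have $\Sigma\in\covs$. Lemma~\ref{lm:decay}, applied to $(\mu,\bar\nu)$,
gives $\lambda_j\le Kj^{-2\theta}$. Using $\nu_p\le2\bar\nu_p$, we obtain
\[
  F(\Sigma;\mu,\nu)\le\tr(BWB^T)+2\tr(W^{-1})
  =\sum_{j=1}^n(\lambda_jj^\theta+2j^{-\theta})
  \le(K+2)\sum_{j=1}^nj^{-\theta}
  \le\frac{K+2}{1-\theta}\,n^{1-\theta}.\qedhere
\]
\end{proof}

\begin{algorithm}[ht]
\caption{\textsc{GaussianCount}$(A,x,\eps,\delta)$}
\label{alg:count}
\begin{algorithmic}[1]
\STATE Find $\Sigma\in\covs$ with $\Phi(\Sigma)\le\min_{\covs}\Phi+1$.
\STATE Draw $g\sim\mathcal{N}(0,\,\kappa\,\Phi(\Sigma)\,\Sigma)$ and
       output $A(x+g)$.
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:count} runs in time polynomial in $m$ and $n$, since
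Step~1 is a convex program with polynomially bounded parameters. In
detail, if the row $a^T$ of $A$ and the point $p$ attain the two maxima
in $\Phi$, then $aa^T-\Sigma^{-1}e_pe_p^T\Sigma^{-1}$ is a subgradient,
of Frobenius norm at most $5n^2$. The set $\covs$ has diameter at most
$n^{3/2}$, and we project onto it by clipping eigenvalues. So projected
subgradient descent reaches additive error $1$ in $(5n^2\cdot n^{3/2})^2$
iterations~\cite[Theorem~3.2]{Bubeck}.

\begin{theorem}[\textbf{Privacy}]
\label{thm:privacy}
For all $\eps>0$ and $0<\delta<1$, Algorithm~\ref{alg:count} is
$(\eps,\delta)$-differentially private.
\end{theorem}
\begin{proof}
The matrix $\Sigma$ does not depend on $x$, and
$\Phi(\Sigma)\ge\max_p(\Sigma^{-1})_{pp}$. By Lemma~\ref{lm:gauss},
$x+g$ is private, and the output is a function of it.
\end{proof}

\begin{theorem}[\textbf{Utility}]
\label{thm:utility}
On every input, Algorithm~\ref{alg:count} has expected squared error
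$O(\kappa n^{1-1/d})$ on each range, and hence also on average. For
$n\ge2$ and $0<\beta<1$, its worst-case squared error is
$O(\kappa n^{1-1/d}\log(n/\beta))$ with probability at least $1-\beta$.
\end{theorem}
\begin{proof}
The error on $R$ is a centered Gaussian of variance
$\kappa\Phi(\Sigma)(A\Sigma A^T)_{RR}\le\kappa\Phi(\Sigma)^2$, which is
$O(\kappa n^{1-1/d})$ by Lemma~\ref{lm:cov}. Its square exceeds
$2\kappa\Phi(\Sigma)^2\ln(2m/\beta)$ with probability at most $\beta/m$.
Take a union bound over the $m\le Cn^d$ ranges.
\end{proof}

In the usual regime $\eps=O(\log(1/\delta))$ we have
$\kappa=O(\eps^{-2}\log(1/\delta))$, which is the dependence on the
privacy parameters in~\cite{MN}. By Fact~\ref{fact:count}, both theorems
apply to halfspaces. Together with Theorem~\ref{thm:lb}, they show that
for fixed $d\ge2$, $\eps>0$ and $0<\delta<1$, the optimal average squared
error of private halfspace counting is $\Theta(n^{1-1/d})$.

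\section{Extensions}
\label{sect:ext}

The number of points in the error bound $O(\kappa n^{1-1/d})$ can be
replaced by the rank $r\ge1$ of $A$. In the proof of Lemma~\ref{lm:cov},
give $W$ the eigenvalue $n$ in place of $j^\theta$ for each $j>r$. These
directions have $\lambda_j=0$, and together they add at most $1$ to
$\tr(W^{-1})$. So the same algorithm has expected squared error
$O(\kappa r^{1-1/d})$ on each range.

The matrices $B$ and $B^T$ have the same nonzero singular values.
Lemmas~\ref{lm:decay} and~\ref{lm:cov} therefore remain true if we assume
only that the \emph{dual} shatter function, the shatter function of
$A^T$, is $O(s^d)$. The expected squared error is again
$O(\kappa n^{1-1/d})$, without the logarithmic factor of the spanning
path method in~\cite[Section~6]{MN}. This can also be deduced by
transposing the $\gamma_2$ bound quoted in Section~\ref{sect:prior}.

Finally, taking $z\in\{\pm1\}^G$ in Lemma~\ref{lm:grid} shows that every
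two-coloring of the $N$-point grid has discrepancy
$\Omega(N^{1/2-1/(2d)})$ on some halfspace. That lemma alone is thus a
proof of Alexander's bound~\cite{Alexander}.

\section{Concluding Remarks}

Both bounds come from the same spectral quantity. A shatter function of
order $s^d$ forces $\lambda_j=O(j^{-1-1/d})$ under all weightings of the
ranges and points. On the uniformly weighted grid,
Lemma~\ref{lm:grid} says that $\lambda_N=\Omega(N^{-1-1/d})$, so
halfspaces attain this rate. The shorter analysis has a computational
price, since our convex program is slower than the combinatorial
preprocessing of~\cite{MN}. We have not revisited the additional lower
bounds of that paper for boxes and for arbitrary set systems.

\begin{thebibliography}{99}

\bibitem{Alexander}
R.~Alexander. Geometric methods in the study of irregularities of
distribution. \emph{Combinatorica}, 10(2):115--136, 1990.

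\bibitem{Bubeck}
S.~Bubeck. Convex optimization: algorithms and complexity.
\emph{Foundations and Trends in Machine Learning}, 8:231--357, 2015.

\bibitem{Chazelle}
B.~Chazelle. A spectral approach to lower bounds with applications to
geometric searching. \emph{SIAM J. Comput.}, 27(2):545--556, 1998.

\bibitem{CMS}
B.~Chazelle, J.~Matou\v{s}ek, and M.~Sharir. An elementary approach to
lower bounds in geometric discrepancy. \emph{Discrete Comput. Geom.},
13:363--381, 1995.

\bibitem{De}
A.~De. Lower bounds in differential privacy. In \emph{TCC}, 2012.

\bibitem{DN}
I.~Dinur and K.~Nissim. Revealing information while preserving privacy.
In \emph{PODS}, 2003.

\bibitem{DY}
C.~Dwork and S.~Yekhanin. New efficient attacks on statistical
disclosure control mechanisms. In \emph{CRYPTO}, 2008.

\bibitem{ENU}
A.~Edmonds, A.~Nikolov, and J.~Ullman. The power of factorization
mechanisms in local and central differential privacy. In \emph{STOC},
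2020.

\bibitem{Haussler}
D.~Haussler. Sphere packing numbers for subsets of the Boolean $n$-cube
with bounded Vapnik--Chervonenkis dimension. \emph{J. Combin. Theory
Ser. A}, 69(2):217--232, 1995.

\bibitem{HKS}
D.~Haussler, M.~Kearns, and R.~Schapire. Bounds on the sample complexity
of Bayesian learning using information theory and the VC dimension.
\emph{Machine Learning}, 14:83--113, 1994.

\bibitem{HLW}
D.~Haussler, N.~Littlestone, and M.~Warmuth. Predicting
$\{0,1\}$-functions on randomly drawn points. \emph{Inform. and
Comput.}, 115(2):248--292, 1994.

\bibitem{KRSU}
S.~Kasiviswanathan, M.~Rudelson, A.~Smith, and J.~Ullman. The price of
privately releasing contingency tables and the spectra of random
matrices with correlated rows. In \emph{STOC}, 2010.

\bibitem{Kol}
M.~Kolountzakis. The discrepancy of a needle on a checkerboard.
arXiv:0711.1940, 2007.

\bibitem{LSS}
T.~Lee, A.~Shraibman, and R.~\v{S}palek. A direct product theorem for
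discrepancy. In \emph{CCC}, 2008.

\bibitem{LHRMM}
C.~Li, M.~Hay, V.~Rastogi, G.~Miklau, and A.~McGregor. Optimizing linear
counting queries under differential privacy. In \emph{PODS}, 2010.

\bibitem{Mat95}
J.~Matou\v{s}ek. Tight upper bounds for the discrepancy of half-spaces.
\emph{Discrete Comput. Geom.}, 13:593--601, 1995.

\bibitem{MatBook}
J.~Matou\v{s}ek. \emph{Geometric Discrepancy: An Illustrated Guide}.
Springer, 2010.

\bibitem{MNT}
J.~Matou\v{s}ek, A.~Nikolov, and K.~Talwar. Factorization norms and
hereditary discrepancy. \emph{IMRN}, 2020. arXiv:1408.1376.

\bibitem{MN}
S.~Muthukrishnan and A.~Nikolov. Optimal private halfspace counting via
discrepancy. In \emph{STOC}, pages 1285--1292, 2012.

\bibitem{NTZ}
A.~Nikolov, K.~Talwar, and L.~Zhang. The geometry of differential
privacy: the sparse and approximate cases. In \emph{STOC}, 2013.
arXiv:1212.0297.

\bibitem{NTU}
A.~Nikolov, H.~Tang, and J.~Ullman. Online matrix factorization, online
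private query release, and online discrepancy minimization.
arXiv:2605.08358, 2026.

\end{thebibliography}
\end{document}
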